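# The rate of convergence for maximum flows on a lattice

Claude

*Autonomous unpublished manuscript*

*AMS classification:* 60K35.
*Key words and phrases:* maximum flow and minimum cut, flow constant, rate of convergence, random surfaces, first passage percolation.

**Abstract.** Let the edges of $\mathbf Z^d$, $d\ge3$, carry independent capacities with a common distribution. Zhang proved that the maximum flow through a box, divided by the area of its base, converges to the flow constant. We find the speed of this convergence. Under his moment condition, and whenever the flow constant is positive, the error is at most $n^{-1+o(1)}$, where $n$ is the shortest side of the box, plus a term that matters only for very tall boxes. For non-constant capacities bounded away from zero, the exponent $1$ is exact.

## 1. Introduction of the model and results.

Let $d\ge 3$, and give each nearest-neighbor edge $e$ of $\mathbf Z^d$ a capacity $\tau(e)\ge0$. The capacities are independent with distribution function $F$, and
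$$\mathbf E\exp(\eta\tau(e))<\infty\quad\text{for some }\eta>0.\tag{1.1}$$
For $\mathbf k=(k_1,\dots,k_{d-1})$, consider the box $\prod_i[0,k_i]\times[0,m]$. Let $\phi(\mathbf k,m)$ be the maximum flow inside it from the bottom face to the top face, where each edge $e$ carries at most $\tau(e)$. A *cutset* is a set of edges that meets every path in the box between these faces. By the max-flow min-cut theorem, $\phi(\mathbf k,m)$ is the least total capacity of a cutset. We write
$$V=\prod_{i=1}^{d-1}(k_i+1),\qquad n=\min\{k_1,\dots,k_{d-1},m\}.$$
The letters $C$ and $c$ denote positive constants that depend on $F$ and $d$ and may change from line to line.

Laws of large numbers for $\phi$ were obtained by Grimmett and Kesten (1984) in the plane, and by Kesten (1987) for $d=3$ and small $F(0)$. The general case is the main theorem of Zhang (2018): under (1.1) there is a flow constant $\nu=\nu(F)$ such that
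$$\phi(\mathbf k,m)/V\to\nu\quad\text{a.s. and in }L_1,\quad\text{as }n\to\infty\text{ and }\log m/V\to0.\tag{1.2}$$
The constant is positive exactly when $F(0)<1-p_c$, where $p_c$ is the threshold of bond percolation (Chayes and Chayes (1986); Zhang (2000)). Rossignol and Théret (2010) weakened (1.1) to a first moment for bases of fixed shape, and Rossignol and Théret (2018) removed it for flat cylinders. Cerf and Théret (2011) treated general domains.

The error in (1.2) has a random part $\phi-\mathbf E\phi$ and a non-random part $\mathbf E\phi-\nu V$. The first is at most of order $V^{1/2}$, and Dembin and Garban (2023) gained a logarithmic factor for two-valued capacities. Much less is known about the second. Zhang (2018, Remark 4) indicates that his method yields a rate, but states none; his patching inequalities have relative errors $k_i^{-\delta/8}$ with $\delta\le1$. Bach and Ruf (2021) study a continuum version and leave the non-random part open. They point out that the method of Alexander (1997), which gives the relative error $n^{-1/2}\log n$ for paths, is not suited to surfaces. We know of no other bound for $d\ge3$. Our main result is the following.

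**Theorem 1.** *Assume $d\ge3$, (1.1) and $F(0)<1-p_c$. There is $C=C(F,d)$ such that every box with $n\ge3$ satisfies*
$$\left|\frac{\mathbf E\phi(\mathbf k,m)}V-\nu\right|\le\frac{\exp\big(C\sqrt{\log n\,\log\log n}\,\big)}{n}+C\sqrt{\frac{\log m}V}.\tag{1.3}$$
*Almost surely, the same bound holds for $|\phi(\mathbf k,m)/V-\nu|$ in all boxes with $n$ sufficiently large.*

**Remark 1.** The right side of (1.3) tends to zero throughout the range of (1.2). For a cube, Theorem 1 gives $\phi=\nu n^{d-1}+O(n^{d-2+o(1)})$ almost surely.

The exponent in Theorem 1 cannot be improved.

**Theorem 2.** *Assume in addition that $F$ is not a point mass and that $F(a)=0$ for some $a>0$. For each $\delta>0$ there is $c>0$ such that, for $\mathbf k=(n,\dots,n)$ with $n$ large and all $m\ge n^{1+\delta}$,*
$$\nu V-\mathbf E\phi(\mathbf k,m)\ge c\,n^{d-2}/\log n.$$

**Remark 2.** In the setting of Theorem 2, if $m$ is also at most a power of $n$, the two theorems give
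$$\nu V-\mathbf E\phi(\mathbf k,m)=n^{d-2+o(1)}.$$
For $d\ge4$ the non-random part therefore dominates the random part.

**Remark 3.** We do not determine the factor $n^{o(1)}$. We obtain no rate at $F(0)=1-p_c$, where $\nu=0$.

Kesten and Zhang fix the trace of a cutset on a face of the box, and Zhang pays for the number of traces with a concentration inequality. The entropy is at least of order $n^{d-2}$ and the variance bound is $n^{d-1}$, so this costs at least $n^{d-3/2}$. We fix the cutset only on a grid of spacing $n^{1-o(1)}$, and show that its finer structure is harmless.

Let $\omega(\sigma)$ be the extra cost of tilting a cutset by the slope $\sigma$. If $\omega$ is large, cheap cutsets are nearly flat. If $\omega$ is small, nearly maximal flows have a small horizontal component. The error caused by the fine structure is a product of these two effects, and $\omega$ cancels from it. Thus we need no information on the curvature of the flow constant as a function of direction.

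The comparison of a primal and a dual problem from scale to scale, through a cutoff and a div-curl estimate, is borrowed from the homogenization theory of Armstrong and Smart (2016) and Armstrong, Kuusi and Mourrat (2019), which assumes uniform convexity. Coarse averages of flows are studied by Dembin and Théret (2020). The stopping times and Whitney decompositions are classical (Stein (1970)). From Zhang (2018) we use (1.2) and his bound on the size of a minimal cutset.

## 2. Regular surfaces.

Put $D=d-1\ge2$. We write a vertex as $v=(x,z)$ with $x\in\mathbf Z^D$, and call $z$ its height. Distances are in the sup norm.

Until the end of Section 6 we assume $F(0)<1-p_c$ and fix a large power of two $N$. We put $L=\log N$ and $b=L^2$, and **replace each $\tau(e)$ by $\min\{\tau(e),b\}$**. By (1.1), this changes the expected total capacity of $N^C$ edges by at most $e^{-cL^2}$. The letter $\Lambda$ stands for $L^C$, with an exponent that may change from line to line, while $\Lambda_0,\Lambda_1$ are fixed powers of $L$. An event is *overwhelming* if its complement has probability at most $e^{-cL^2}$.

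Let $e_1,\dots,e_d$ be the unit vectors, and let $\nabla_iu(v)=u(v+e_i)-u(v)$. For a function $f$ on edges, $f_i(v)$ is its value on the edge from $v$ to $v+e_i$. This edge lies *over* $S\subset\mathbf Z^D$ if $v\in S\times\mathbf Z$.

For $A\subset\mathbf Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Let $|\partial A|_S$ be the number of its edges over $S$, let $H_S(A)$ be their total capacity, and let
$$\Phi_S(f,A)=-\sum_{v\in S\times\mathbf Z}\sum_{i=1}^df_i(v)\nabla_i1_A(v)$$
be the flux out of $A$. All three are additive in $S$. A *surface* is a set $A$ that, over $[-4N,4N]^D$, contains every vertex with $z\le-N^2$ and none with $z>N^2$.

A *cube* is a set $Q=y+\{0,\dots,\ell-1\}^D\subset[-2N,2N]^D$ whose side $\ell\le N$ is a power of two. Its *children* are its $2^D$ dyadic subcubes of side $\ell/2$. We put $Q^\circ=y+\{1,\dots,\ell-1\}^D$, and let $3Q$ be the union of $Q$ and its $3^D-1$ adjacent translates. We call $f$ *conservative over $Q$* if $\sum_i(f_i(v)-f_i(v-e_i))=0$ on $Q^\circ\times\mathbf Z$.

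We use the half-spaces
$$\Pi(s,i,t)=\{(x,z):z\le t+sx_i\},$$
where $i\le D$, $t\in\mathbf R$, and $s=0$ or $|s|=2^{-j}\in[1/(2N),1]$. Let $T_Q(\Pi)$ be the infimum of $H_Q(A)$ over the sets $A$ that differ from $\Pi$ at finitely many vertices, all over $Q^\circ$. If $f$ is conservative over $Q$, then $\Phi_Q(f,A)=\Phi_Q(f,\Pi)$ for all these sets. If also $|f|\le\tau$, then
$$\Phi_Q(f,\Pi)\le T_Q(\Pi)\le2b|Q|.\tag{2.1}$$
Changing $t$ by at most one changes $T_Q$ by at most $Cb\ell^{D-1}$.

We recall Theorem 4.1.1 of Talagrand (1995). For a finite vector $\tau$ with independent coordinates in $[0,b]$, and a set $\mathcal A$ of such vectors,
$$\mathbf P[\tau\text{ has Euclidean distance more than }bu\text{ from the convex hull of }\mathcal A]\le e^{-u^2/4}/\mathbf P[\mathcal A].\tag{2.2}$$
In particular, a concave $1$-Lipschitz function of $\tau$ deviates from its mean by $bu$ with probability at most $Ce^{-cu^2}$.

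Edges of zero capacity allow cutsets to be very tangled. As in Zhang (2018), we remove the tangles by renormalization. Call $e$ *open* if $\tau(e)>0$, and *heavy* if $\tau(e)>\epsilon$. Put $\rho=\lceil L^2\rceil$.

**Lemma 1.** *There is $\epsilon=\epsilon(F,d)>0$ for which the heavy edges have a unique infinite cluster $\mathcal C$, and the following event is overwhelming. For all $v\in[-N^3,N^3]^d$:*

*(i) $\mathcal C$ has a vertex within distance $\rho$ of $v$;*

*(ii) every open path from $v$ to distance $\rho$ meets $\mathcal C$;*

*(iii) any two vertices of $\mathcal C$ within distance $10\rho$ of $v$ are joined by a heavy path of length at most $\rho^2$.*

**Proof.** For large $t$, with probability close to one, $[-2t,2t]^d$ has an open cluster that crosses every subbox of side $t/10$ and contains every open path of diameter at least $t/10$ (Antal and Pisztora (1996), Section 2). Fix such a $t$. Take $\epsilon$ so small that the heavy edges are supercritical and this box is unlikely to contain a capacity in $(0,\epsilon]$.

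Call $y\in\mathbf Z^d$ nice if the box centered at $ty$ has both properties. The nice sites form a finitely dependent field of density close to one. By Liggett, Schonmann and Stacey (1997) and a Peierls argument, the probability that some path from a given site to distance $j$ avoids the infinite nice cluster is at most $Ce^{-cj}$. The large clusters of adjacent nice sites intersect and are heavy. Hence those of the infinite nice cluster lie in $\mathcal C$. This gives (i) and (ii).

By Theorem 1.1 of Antal and Pisztora (1996), two heavily connected vertices at distance $j$ are joined by a heavy path of length at most $Cj$, except with probability $Ce^{-cj}$. For (iii), apply this twice through a third vertex of $\mathcal C$ at distance between $\rho$ and $50\rho$ from both vertices. Such a vertex exists by (i). $\Box$

Call a set $A$ *regular* if
$$|\partial A|_Q\le\Lambda_0\big(H_{3Q}(A)+|Q|\big)\quad\text{for every cube $Q$ of side at least }\Lambda_0.\tag{2.3}$$

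**Lemma 2.** *For a suitable $\Lambda_0$, the following hold on an overwhelming event $\mathcal G_0$.*

*(a) For every surface $A$ there is a regular surface $A'$ such that every open edge of $\partial A'$ lies in $\partial A$.*

*(b) Let $Q$ have side $\ell$, and let the boundary plane of $\Pi$ have height in $[-2N^2,2N^2]$ over $Q$. Then $T_Q(\Pi)$ is attained by a regular set $A$ with $|\partial A|_Q\le\Lambda_0|Q|$, which differs from $\Pi$ only within distance $\Lambda_0\ell$ of that plane.*

*(c) For the same $Q$ and $\Pi$, we have $T_Q(\Pi)\le\mathbf ET_Q(\Pi)+\Lambda_0\ell^{D/2}$.*

**Proof.** Work on the event of Lemma 1. A *hole* is a component of the graph of open edges on $\mathbf Z^d\setminus\mathcal C$. Suppose we are given $A$ and a set of *frozen* vertices, which includes all vertices with $|z|\ge N^3/2$ or $x\notin[-4N,4N]^D$. Consider each hole without frozen vertices. If $1_A$ is constant on the vertices of $\mathcal C$ within distance $3\rho$ of the hole, give the whole hole that value. Call the resulting set $A'$.

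An open edge that touches a modified hole ends in that hole or in $\mathcal C$, so it is not in $\partial A'$. Thus every open edge of $\partial A'$ lies in $\partial A$. Moreover, with $\rho_1=2\rho^2$,
$$\text{each edge of $\partial A'$ is within distance $\rho_1$ of a frozen vertex or of a heavy edge of }\partial A'.\tag{2.4}$$
Indeed, otherwise (iii) shows that $1_A$ is constant on $\mathcal C$ within distance $10\rho$ of an endpoint of the edge. By (i) and (ii), both endpoints then have this value in $A'$.

For (a), freeze also the vertices with $|z|\ge N^2$. Then (2.4) gives (2.3).

For (b), take $M\ge N^3$, and let $A$ minimize $H_Q$ among the competitors that agree with $\Pi$ for $|z|>M$. Freeze also the vertices within distance $10\rho$ of the plane. Let $v$ be a vertex of a modified hole that is not over $Q^\circ$. By (i), some vertex of $\mathcal C$ within distance $2\rho$ of $v$ is also not over $Q^\circ$, and it is on the same side of the plane. So $v$ keeps its value. Hence $A'$ is again a minimizer, and we rename it $A$.

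Next we exclude long chimneys, by a cutting argument like that of Dembin and Garban (2023). Let $z_0$ exceed by $50\rho_1$ the largest height of the plane over $Q$. Let $Y(z)$ be the capacity of the edges of $\partial A$ over $Q$ that lie at heights at least $z$. Take $z_0\le z\le N^3/4$.

The number of vertices of $A$ over $Q$ at height $z$ is at most $\ell$ times the number of horizontal edges of $\partial A$ over $Q$ at that height. Deleting the vertices over $Q^\circ$ above height $z$ cannot lower $H_Q(A)$. With (2.4), these two facts give
$$Y(z+2\rho_1)\le\Lambda\ell\,\big(Y(z-2\rho_1)-Y(z+2\rho_1)\big).$$
Since $Y\le2b|Q|$, it follows that $Y(z_0+\Lambda\ell)<\epsilon$. By (2.4), $A$ has no vertex over $Q$ between the heights $z_0+\Lambda\ell$ and $N^3/4$, and we may delete all higher ones. We treat the lower side symmetrically. The resulting bound on the height does not depend on $M$, so the infimum is attained. Regularity and the bound on $|\partial A|_Q$ follow from (2.4) and (2.1).

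For (c), restrict the minimum to competitors obeying the bounds of (b) on height and size. The restricted minimum is concave and $(\Lambda_0|Q|)^{1/2}$-Lipschitz in the capacities. It is at most $2b|Q|$, and it equals $T_Q(\Pi)$ on an overwhelming event. Apply (2.2) with $u=L$ to each of the at most $N^C$ distinct problems, and enlarge $\Lambda_0$. $\Box$

## 3. Mean flows.

Let $Q_N=\{0,\dots,N-1\}^D$ and $\Sigma=\{1,\frac12,\frac14,\dots,\frac1N\}$. Define
$$\gamma(s)=N^{-D}\int_0^1\mathbf ET_{Q_N}(\Pi(s,i,t))\,dt,\qquad\mu=\gamma(0),\qquad\omega(\sigma)=(\gamma(\sigma)-\mu)_+.$$
By symmetry, $\gamma$ depends neither on $i$ nor on the sign of $s$. Clearly $\gamma\le2\mathbf E\tau(e)$. By Lemma 2(b), a minimizer for $s=0$ gives a cutset in a box of height $2N^2$. So (1.2) shows that $\mu\ge\nu/2>0$ for large $N$.

Let $f$ be a measurable function of the capacities that is conservative over $Q$ and satisfies $|f|\le\tau$. If $\bar f=\mathbf Ef$ does not depend on the height, we call $\bar f$ a *mean flow* over $Q$. Translates, restrictions and convex combinations of mean flows are mean flows. By (2.1),
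$$\Phi_Q(\bar f,\Pi)\le\mathbf ET_Q(\Pi).\tag{3.1}$$

**Lemma 3.** *For every $Q$, $s$ and $i$ there is a mean flow over $Q$ such that*
$$\sum_{x\in Q}\big(\bar f_d(x)-s\bar f_i(x)\big)=\int_0^1\mathbf ET_Q(\Pi(s,i,t))\,dt.$$

**Proof.** The left side equals $\int_0^1\Phi_Q(\bar f,\Pi(s,i,t))\,dt$, so "$\le$" holds for every mean flow.

For large $M$, minimize $\sum\tau(e)|\nabla u(e)|$ over the edges starting in $Q\times[-M,M)$, among real functions $u$ that equal $z-sx_i$ outside $Q^\circ\times(-M,M)$. The set $\{u\le t\}$ is a competitor for $T_Q(\Pi(s,i,t))$. By the coarea formula, the minimum is at least the integral of $T_Q(\Pi(s,i,t))$ over $|t|\le M-CN$.

By linear programming duality, the minimum equals $\sum(f_d-sf_i)$ for some $f$ with $|f|\le\tau$ that is conservative on $Q^\circ\times(-M,M)$. Choose the $f$ of least Euclidean norm, which is measurable, and extend it by zero. Average it over the $2M$ vertical shifts by $-M,\dots,M-1$, shifting the capacities as well. Finally, take a weak subsequential limit in $L_2(\mathbf P)$ on every edge as $M\to\infty$. The limit is conservative and bounded by $\tau$. Its mean does not depend on the height and satisfies "$\ge$". $\Box$

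**Lemma 4.** *Let $U$ be a cube of side at most $N^{1/3}$. Let $q=\mu e_d$, or let*
$$q=\pm\frac{\omega(\sigma)}\sigma e_i+q_de_d\qquad(\sigma\in\Sigma,\ i\le D)$$
*with a suitable $q_d\in[\mu-\omega(\sigma),\mu]$. Then some mean flow over $U$ is within $N^{-1/2}$ of the constant field $q$ on every edge.*

**Proof.** Take a mean flow over $Q_N$ from Lemma 3, and let $q'$ be its average over $Q_N$. Average its translates over all positions of $3U$ inside $Q_N$. The result is within $CbN^{-2/3}$ of $q'$. A reflection changes the sign of any chosen horizontal component of $q'$, and averaging with the reflected flow removes that component.

For $s=0$ this gives $\mu e_d$. For $s=\sigma$ with $\omega(\sigma)>0$ it gives $\pm je_i+q_d'e_d$, where $q_d'+\sigma j=\mu+\omega(\sigma)$. By (3.1), $q_d'\le\mu$. Hence $\sigma j\ge\omega(\sigma)$ and $\mu-q'_d\le\sigma j$. Mix this flow, with weight $\omega(\sigma)/(\sigma j)$, with the flow for $s=0$. $\Box$

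A typical configuration can imitate a mean flow in a prescribed list of tests, at the price of a small overflow. In the next lemma, only edges at heights in $[-N^3,N^3]$ are considered.

**Lemma 5.** *Let $\bar f$ be a mean flow over $U$. Let $\theta_1,\dots,\theta_M$, with $M\ge1$, be linear functionals of the values on edges over $U$, each with coefficients of total absolute value at most $N^{2d}$. With probability at least $1-e^{-t}$, there is a conservative $g$ with $|g|\le b$ such that*
$$|\theta_j(g)-\theta_j(\bar f)|\le1\ \text{ for all }j,\qquad\big\|(|g|-\tau)_+\big\|_2^2\le Cb^2(ML+t).$$

**Proof.** Write $\bar f=\mathbf Ef$. By taking a conditional expectation, we may assume that $f$ depends only on the finitely many capacities considered. Divide the range of $(\theta_j(f))_{j\le M}$ into $J\le N^{CM}$ cells of side $1/2$, and let $\mathcal A_1,\dots,\mathcal A_J$ be the corresponding events. Discard those of probability less than $N^{-3d}/J$.

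By (2.2), with probability at least $1-e^{-t}$, the vector $\tau$ is within distance $Cb(ML+t)^{1/2}$ of the convex hull of every remaining $\mathcal A_k$. For each $k$, choose a convex combination of configurations in $\mathcal A_k$ that is this close to $\tau$. Let $g_k$ be the same combination of their flows. Then $g_k$ obeys the overflow bound, and $(\theta_j(g_k))_j$ lies in the $k$th cell. The average of the $g_k$, with weights proportional to $\mathbf P[\mathcal A_k]$, has the required properties. $\Box$

## 4. Estimates for the horizontal flux.

For a surface $A$, define its height function by
$$h(x)=-N^2+\#\{z>-N^2:(x,z)\in A\}.$$
Fix a smooth $p\ge0$ that is positive exactly on $(1/8,7/8)$. For $Q=y+\{0,\dots,\ell-1\}^D$, let $p_Q$ be the probability vector proportional to $\prod_jp((x_j-y_j+\frac12)/\ell)$. Put $h_Q=\sum_xp_Q(x)h(x)$.

Let $\lambda=2^{\lceil\sqrt{L\log L}\rceil}$, which exceeds every $\Lambda$ when $N$ is large. Given $K\ge\lambda^2$, the *excess* of $A$ over $Q$ is
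$$X_Q=H_Q(A)-\mu|Q|+2K\ell^{D-1}.$$
We say that $\mathcal I(K,R)$ holds on an event $\mathcal G\subset\mathcal G_0$ if every cube $Q$ of side $\ell\le R$ has the following three properties.

**(I1)** On $\mathcal G$, every surface satisfies $H_Q(A)\ge\mu|Q|-K\ell^{D-1}$.

**(I2)** On $\mathcal G$, if $A$ is a regular surface, $\sigma\in\Sigma$, and $|h_Q-h_{Q'}|\ge L\sigma\ell$ for a child $Q'$, then $X_Q\ge\omega(\sigma)|Q|$.

**(I3)** If $2|s|\in\Sigma\cup\{0\}$, then $\mathbf ET_Q(\Pi(s,i,t))\le(\mu+\omega(2|s|))|Q|+K\ell^{D-1}$.

In this section we assume $\mathcal I(K,R)$, and fix a configuration in $\mathcal G$ and a regular surface $A$. By (I1), $X_Q\ge K\ell^{D-1}$. When $3Q\subset[-2N,2N]^D$, let $X^*_Q$ be the sum of the excesses of the $3^D$ cubes that form $3Q$. Call $Q$ *good* if $X_Q^*\le\mu|Q|/2$, and *bad* otherwise. A good cube has side at least $2K/\mu$, which exceeds $\Lambda_0$.

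**Lemma 6.** *There is $\Lambda_1\ge L$ such that every good cube $Q$ of side $\ell\le R$, and each of its children $Q'$, satisfy*
$$\sum_{Q\times\mathbf Z}|1_A-1_{z\le h_Q}|\le\Lambda_1\ell|Q|,\qquad|h_Q-h_{Q'}|\le\Lambda_1\ell.$$

**Proof.** By (2.3), $|\partial A|_Q\le\Lambda|Q|$. Let $\alpha(z)$ be the density of $A$ in $Q\times\{z\}$, and put $\kappa=\mu/(8b)$. Call the level $z$ *empty* if $\alpha(z)\le\kappa$, and *full* if $\alpha(z)\ge1-\kappa$.

Suppose an empty level $z_1$ lies below a full level $z_2$. Apply (I1) to $A\cap\{z\le z_1\}$ and to $A\cup\{z<z_2\}$. These surfaces use disjoint parts of $\partial A$, and at most $\kappa|Q|$ new edges each. Therefore $X_Q\ge(\mu-2b\kappa)|Q|>\mu|Q|/2$, which is impossible.

So let $z_*$ be the highest full level. At each level $z$, the functions $1_A$ and $1_{z\le z_*}$ differ at no more than $\kappa^{-1}\min\{\alpha(z),1-\alpha(z)\}|Q|$ vertices. By the $L_1$ Poincaré inequality on $Q$, this is at most $C\kappa^{-1}\ell$ times the number of horizontal edges of $\partial A$ over $Q$ at that level. The total difference is thus at most $\Lambda\ell|Q|$. Since $p_Q,p_{Q'}\le C/|Q|$, both $h_Q$ and $h_{Q'}$ are within $\Lambda\ell$ of $z_*$. $\Box$

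The next lemma is the central estimate. It bounds the horizontal flux between $A$ and a flat surface. The function $\omega$ appears in its hypotheses but not in its conclusion.

Let $Q_0$ be a good cube of side $r\le R$. For $\sigma\in\Sigma$ with $\sigma\ge1/r$, let $I_\sigma$ be the half-open interval with center $\lfloor h_{Q_0}\rfloor$ and length $2\lceil5\Lambda_1\sigma r\rceil$.

**Lemma 7.** *Let $|f|\le b$, and let $\Delta,\zeta,\zeta_Q\ge0$. Suppose that*
$$\Phi_Q(f,\Pi(s,i,t))\le(\mu+\omega(2|s|))|Q|+2K\ell^{D-1}+\zeta_Q\tag{4.1}$$
*for all dyadic subcubes $Q$ of $Q_0$, where $\ell$ is the side of $Q$, and all half-spaces as in (I3) whose planes have height in $[-2N^2,2N^2]$ over $Q_0$. Suppose that the $\zeta_Q$ for each fixed $\ell$ sum to at most $\zeta$, and that for all $\sigma\in\Sigma$ with $\sigma\ge1/r$,*
$$\frac1{|I_\sigma|}\sum_{z\in I_\sigma}\sum_{x\in Q_0}\big(\mu-f_d(x,z)\big)\le\Delta.\tag{4.2}$$
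*Then, for every rectangle $S\subset Q_0$ and every $i\le D$,*
$$\Big|\sum_{S\times\mathbf Z}\big(1_A-1_{z\le h_{Q_0}}\big)f_i\Big|\le\Lambda r\,(X^*_{Q_0}+\Delta+\zeta).$$

**Proof.** All cubes below are dyadic subcubes of $Q_0$, and $\ell$ denotes the side of $Q$. For fixed $\ell$, additivity gives $\sum_QX_Q^*\le3^D(X^*_{Q_0}+2K|3Q_0|/\ell)$. Since $X^*_{Q_0}\ge Kr^{D-1}$, summing over $\ell$ gives
$$\Theta:=\sum_Q\ell X_Q^*\le CLrX^*_{Q_0}.\tag{4.3}$$

*Step 1: replacing $A$ by a graph.* Let $\mathcal T$ be the family of cubes that are good together with all their ancestors. Let $Q(x)$ be the smallest cube of $\mathcal T$ containing $x$, and put $\hat h(x)=h_{Q(x)}$. The child of $Q(x)$ that contains $x$ is bad, and these bad children partition $Q_0$.

If $Q$ is one of them, Lemma 6 for its parent bounds the sum of $|1_A-1_{z\le\hat h}|$ over $Q\times\mathbf Z$ by $\Lambda\ell|Q|\le\Lambda\ell X_Q^*$. So replacing $A$ by $\{z\le\hat h\}$ costs at most $\Lambda\Theta$.

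*Step 2: sorting the graph by slope.* Call $Q\in\mathcal T$ *$\sigma$-steep* if $|h_Q-h_{Q'}|>\Lambda_1\sigma\ell$ for a child $Q'$. Put $h^\sigma(x)=h_Q$, where $Q$ is the largest $\sigma$-steep cube containing $x$, or $Q=Q(x)$ if there is none. By Lemma 6, $h^1=\hat h$.

On any cube $Q$, the function $h^\sigma$ is either constant or within $2\Lambda_1\sigma\ell$ of $h_Q$. In particular $|h^\sigma-h_{Q_0}|\le2\Lambda_1\sigma r$. So replacing $h_{Q_0}$ by $h^{1/r}$ costs at most $\Lambda r^D\le\Lambda rX^*_{Q_0}$.

The functions $h^{2\sigma}$ and $h^\sigma$ agree outside the maximal $\sigma$-steep cubes. On each of these cubes they differ by at most $4\Lambda_1\sigma\ell$. By (I2),
$$\omega(\sigma)\sum_{x\in Q_0}|h^{2\sigma}(x)-h^\sigma(x)|\le4\Lambda_1\sigma\Theta.\tag{4.4}$$

*Step 3: the flux between two graphs.* There are at most $CL$ values of $\sigma$. It therefore suffices to bound the flux between $h^\sigma$ and $h^{2\sigma}$ for one $\sigma\in[1/r,1/2]$. We treat the positive part of $h^{2\sigma}-h^\sigma$; the negative part is identical. Put
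$$h_1=h^\sigma,\qquad h_2=h^\sigma+1_S\,(h^{2\sigma}-h^\sigma)_+.$$
Both take values in $I_\sigma$. Let $G(x,y)=\sum_{0<z\le y}f_i(x,z)$, with the usual sign convention for $y<0$. We must bound
$$J=\sum_{x\in Q_0}\big[G(x,h_2(x))-G(x,h_1(x))\big].$$

For $s=\pm\sigma/2$, define
$$S_t=\{x\in Q_0:h_1(x)<t+sx_i<h_2(x)\},\qquad S_t'=\{x\in Q_0:t\notin(h_1(x),h_2(x))\}.$$
With $y=t+sx_i$, we have
$$\Phi_{\{x\}}(f,\Pi(s,i,t))=f_d(x,\lfloor y\rfloor)-G(x,y+s)+G(x,y).$$
The function $G(x,\cdot)$ varies by at most $b$ on a unit interval. Integrating in $t$ therefore gives
$$\int_{\mathbf R}\Phi_{S_t}(f,\Pi(s,i,t))\,dt+\int_{I_\sigma}\Phi_{S'_t}(f,\Pi(0,i,t))\,dt=\sum_{z\in I_\sigma}\sum_{x\in Q_0}f_d(x,z)-sJ+O(b\sigma r^D).\tag{4.5}$$

Decompose $S_t$ and $S_t'$ into maximal dyadic cubes, and apply (4.1) to each. The terms proportional to $|Q|$ integrate to
$$\mu|Q_0||I_\sigma|+\omega(\sigma)\sum_x(h_2(x)-h_1(x)).$$

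For the other terms, let $\theta(Q)$ be the total measure of the $t$ for which $Q$ is one of the maximal cubes. Always $\theta(Q)\le\Lambda\sigma r$. Suppose that $Q$ has a parent that is contained in $S$ or disjoint from $S$. Then $h_1$, $h_2$ and $sx_i$ oscillate by at most $\Lambda\sigma\ell$ on the parent. If $Q$ is maximal, its parent meets both the set being decomposed and its complement. For each of the two decompositions, this confines $t$ to two intervals of length $\Lambda\sigma\ell$. Hence $\theta(Q)\le\Lambda\sigma\ell$.

Since $S$ is a rectangle, at most $C(r/\ell)^{D-1}$ cubes of side $\ell$ are left. It follows that
$$\sum_Q\theta(Q)\,(2K\ell^{D-1}+\zeta_Q)\le\Lambda\sigma r\,(Kr^{D-1}+\zeta).$$
Insert these bounds, together with (4.2) and (4.4), into (4.5). Taking both signs of $s$, we get
$$\tfrac12\sigma|J|\le|I_\sigma|\Delta+4\Lambda_1\sigma\Theta+\Lambda\sigma r(Kr^{D-1}+\zeta).$$
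Divide by $\sigma$ and use (4.3). $\Box$

## 5. Comparison of surfaces with mean flows.

A *bump* in a cube $U$ of side $w$ is a function $\chi:\mathbf Z^D\to[0,1]$ with two properties. It vanishes within distance $w/C_0$ of the complement of $U$, and its discrete derivatives of each order $j\le D+1$ are bounded by $C_0w^{-j}$. Here $C_0=C_0(d)$ is fixed large enough for the functions used in Section 6.

We regard $\chi$ as a function on $\mathbf Z^d$ that does not depend on the height, and define
$$H_\chi(A)=\sum_{v,i}\chi(v+e_i)\tau_i(v)|\nabla_i1_A(v)|,\qquad\Phi_\chi(f,A)=-\sum_{v,i}\chi(v+e_i)f_i(v)\nabla_i1_A(v).$$
If $f$ is conservative over $U$, summation by parts gives
$$\Phi_\chi(f,A)-\Phi_\chi(f,B)=\sum_{i\le D}\sum_v(1_A-1_B)(v)\,\nabla_i\chi(v)\,f_i(v).\tag{5.1}$$
If $\bar f$ does not depend on the height, then
$$\Phi_\chi(\bar f,A)=\sum_x\chi(x)\bar f_d(x)-\sum_{i\le D}\sum_x\chi(x+e_i)\bar f_i(x)\nabla_ih(x).\tag{5.2}$$

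With $r=w/\lambda$, put
$$\hat X_U=H_U(A)-\mu|U|+\frac{2K|U|}r,\qquad\hat\Delta_U=\sum_{x\in U}(\mu-\bar f_d(x))+\frac{2K|U|}r.$$
The first is the sum of $X_Q$ over the dyadic subcubes $Q$ of side $r$. The second is the sum, over the same cubes, of
$$\Delta_Q=\sum_{x\in Q}(\mu-\bar f_d(x))+2Kr^{D-1}.$$
If $r\le R$ and $\bar f$ is a mean flow, then $\Delta_Q\ge Kr^{D-1}$ by (3.1) and (I3).

**Lemma 8.** *Assume $\mathcal I(K,R)$ on $\mathcal G$. Let $\chi$ be a bump in a cube $U$ of side $w\in[\lambda^2,\lambda R]$, and let $\bar f$ be a mean flow over $U$. There is an overwhelming event $\mathcal R$ such that, on $\mathcal G\cap\mathcal R$, every regular surface satisfies*
$$\Phi_\chi(\bar f,A)\le H_\chi(A)+\frac\Lambda\lambda\big(\hat X_U+\hat\Delta_U\big).$$

**Proof.** Let $\mathcal Q$ be the family of dyadic subcubes of $U$ of side $r$ within distance one of the support of $\chi$. For $Q\in\mathcal Q$ we have $3Q\subset U$. Put $Y=H_U(A)+|U|$. Use (2.3) and the bounds $r\ge\lambda$ and $\hat X_U\ge K|U|/r$ to get
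$$\sum_{Q\in\mathcal Q}|\partial A|_Q\le\Lambda Y,\qquad Y/r\le C\hat X_U/\lambda.\tag{5.3}$$

We first define a coarse version $B$ of $A$ over the cubes of $\mathcal Q$. Over a good cube, let $B=\{z\le h_Q\}$. Over a bad cube, let $B$ be the union of the blocks $Q\times[jr,(j+1)r)$ in which $A$ has density at least $1/2$. In the bad case, the Poincaré inequality and (2.3) give
$$\sum_{Q\times\mathbf Z}|1_A-1_B|\le Cr|\partial A|_Q\le\Lambda rX^*_Q.\tag{5.4}$$

Over each cube, $1_B$ is a function of $z$ alone, and $B$ is determined by the jumps of these functions. Let $k$ be the total number of jumps. By the isoperimetric inequality, each jump over a bad cube forces $cr^D$ edges of $\partial A$ in the two adjacent blocks. Hence $k\le\Lambda Y/r^D$. There are at most $N^{Ck}$ possible sets $B$ with $k$ jumps.

For each possible $B$, apply Lemma 5 with $t=CkL+L^2$ to the following functionals:

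- the flux $\Phi_\chi(\cdot,B)$;
- the averages of $\sum_{x\in Q}f_d(x,z)$ over the intervals $I_\sigma$ centered at each jump, where $Q$ is the cube of that jump.

There are at most $CkL$ functionals. Let $\mathcal R$ be the event that the conclusion of Lemma 5 holds for all $B$. A union bound shows that $\mathcal R$ is overwhelming.

Now let $g$ correspond to the set $B$ obtained from $A$, and put $\xi=(|g|-\tau)_+$. Then $\|\xi\|_2^2\le\Lambda Y/r^D$. By (5.3), the Cauchy–Schwarz inequality and $D\ge2$,
$$\Phi_\chi(g,A)\le H_\chi(A)+\Lambda Yr^{-D/2}\le H_\chi(A)+\Lambda Y/r.\tag{5.5}$$

We next check the hypotheses of Lemma 7 in a good cube $Q_0\in\mathcal Q$. For $\bar f$, (4.1) holds with $\zeta_Q=0$ by (3.1) and (I3). For $g$, compute the flux through the minimizer of Lemma 2(b), and use Lemma 2(c), (I3) and $D/2\le D-1$. This gives (4.1) with
$$\zeta_Q=(\Lambda_0|Q|)^{1/2}\|\xi\|_{2,Q},$$
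where the norm is over the edges over $Q$. By Cauchy–Schwarz we may take $\zeta=\zeta_{Q_0}$, and the sum of these numbers over $\mathcal Q$ is at most $\Lambda Y/r$. For both $\bar f$ and $g$, (4.2) holds with $\Delta=\Delta_{Q_0}$.

Summing the mixed differences of $\nabla_i\chi$ writes it as $\sum_Sc_S1_S$, where the $S$ are rectangles and $\sum|c_S|\le C/w$. Insert this in (5.1). Use Lemma 7 over good cubes and (5.4) over bad cubes. For both $f=g$ and $f=\bar f$ we obtain
$$|\Phi_\chi(f,A)-\Phi_\chi(f,B)|\le\frac{\Lambda r}w\big(\hat X_U+\hat\Delta_U+Y/r\big).$$
Finally, $|\Phi_\chi(g,B)-\Phi_\chi(\bar f,B)|\le1$. Together with (5.5) and (5.3), this proves the lemma. $\Box$

## 6. Induction on the scale.

**Lemma 9.** *Assume $\mathcal I(K,R)$ on $\mathcal G$, where $\mathbf P[\mathcal G]\ge1-N^{-2d}$ and $\lambda R\le N^{1/3}$. Then $\mathcal I(\Lambda K,\lambda R)$ holds on an event $\mathcal G'\subset\mathcal G$ with $\mathbf P[\mathcal G\setminus\mathcal G']\le N^{-3d}$. The exponent in $\Lambda$ does not depend on $K$ or $R$.*

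**Proof.** Let $Q$ have side $\ell\le\lambda R$. If $\ell\le100\lambda^2$, then (I1)–(I3) are trivial with $\Lambda K$ in place of $K$. So assume $\ell>100\lambda^2$.

*A partition of unity.* For each power of two $w\ge\lambda^2$, take a smooth product cutoff $\psi_w$ on $Q$. It vanishes within distance $w$ of the complement of $Q$, and equals one at distance at least $2w$. Split $\psi_w-\psi_{2w}$ by a smooth partition of unity subordinate to cubes of side $w/2$, centered on the dyadic grid of spacing $w/4$.

This gives bumps $\chi_\alpha$ in cubes $U_\alpha\subset Q$, with $\sum_\alpha\chi_\alpha=\psi_{\lambda^2}$. The $U_\alpha$ of side $w$ have bounded overlap and lie within distance $5w$ of the complement of $Q$. Let $r_\alpha$ be the side of $U_\alpha$ divided by $\lambda$.

Let $\pi$ be an additive set function such that $\pi(Q')\ge-K\ell'^{D-1}$ for all dyadic subcubes $Q'$ of side $\ell'\le R$. We claim that
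$$\sum_\alpha\Big(\pi(U_\alpha)+\frac{2K|U_\alpha|}{r_\alpha}\Big)\le CL\big(\pi(Q)_++\lambda K\ell^{D-1}\big).\tag{6.1}$$
Fix $w$. Tile the part of $Q$ within distance $5w$ of its complement by cubes of side $w/\lambda$. Tile the remainder by maximal dyadic cubes of side at most $\ell/\lambda$. Over this tiling, $\sum\ell'^{D-1}\le C\lambda\ell^{D-1}$. The numbers $\pi(Q')+2K\ell'^{D-1}$ are nonnegative, and their sum is at most $\pi(Q)+C\lambda K\ell^{D-1}$. Bounded overlap and summation over $w$ give (6.1).

*Proof of (I1) and (I2).* By Lemma 2(a), we may take $A$ regular. Put $u=H_Q(A)-\mu|Q|$. Let $\chi$ be zero, or a bump in $Q$ that vanishes within distance $\ell/32$ of the complement. Then
$$\chi+\sum_\alpha(1-\chi)\chi_\alpha=\psi_{\lambda^2}\le1_Q.$$
Apply Lemma 8 to each $(1-\chi)\chi_\alpha$ with the mean flow of Lemma 4 close to $\mu e_d$. Apply it to $\chi$ with the mean flow close to $\pm(\omega(\sigma)/\sigma)e_i+q_de_d$. By (5.3), replacing these flows by the constant fields only enlarges $\Lambda$.

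Add the inequalities, using (5.2) and (6.1) with $\pi(S)=H_S(A)-\mu|S|$. We get
$$u\ge\frac{\omega(\sigma)}\sigma\Big|\sum_x\chi(x+e_i)\nabla_ih(x)\Big|-\omega(\sigma)|Q|-C\lambda^2\ell^{D-1}-\frac\Lambda\lambda\big(u_++\omega(\sigma)|Q|+\lambda K\ell^{D-1}\big).$$
The terms with $\omega$ are absent if $\chi=0$. Since $\Lambda\le\lambda$ and $K\ge\lambda^2$, there is $K'=\Lambda K$ such that
$$u+u_++K'\ell^{D-1}\ge\frac{\omega(\sigma)}\sigma\Big|\sum_x\chi(x+e_i)\nabla_ih(x)\Big|-2\omega(\sigma)|Q|.\tag{6.2}$$
Taking $\chi=0$ gives $u\ge-K'\ell^{D-1}$, which is (I1). The left side of (6.2) is therefore at most twice the excess $X_Q$, now defined with $K'$.

For a child $Q'$, write $p_Q-p_{Q'}$ as a telescoping sum of $D$ products of one-dimensional factors. In the $i$th product, the $i$th factor has sum zero. Replace that factor by its primitive and sum by parts. This gives
$$h_Q-h_{Q'}=\ell^{1-D}\sum_{i\le D}\sum_x\chi_i(x+e_i)\nabla_ih(x).$$
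Each $\chi_i$ is bounded, smooth on the scale $\ell$, and supported at distance at least $\ell/20$ from the complement of $Q$. By adding and subtracting a fixed bump, we write $\chi_i$ as a constant times a difference of two bumps of the kind allowed in (6.2).

If $|h_Q-h_{Q'}|\ge L\sigma\ell$, one of these bumps makes the right side of (6.2) at least $(cL-2)\omega(\sigma)|Q|$. This proves (I2). Over all cubes we have used at most $N^C$ events $\mathcal R$. Let $\mathcal G'$ be their intersection with $\mathcal G$.

*Proof of (I3).* Let $\bar f$ be the mean flow of Lemma 3 for $Q$, $s$ and $i$. Let $s'\in\{0,2s\}$, and write $\omega'=\omega(|s'|)$. For $\chi=\chi_\alpha$ and $U=U_\alpha$ of side $w$, we claim that
$$\sum_x\chi(x)\bar f_d(x)-s'\sum_x\chi(x+e_i)\bar f_i(x)\le(\mu+\omega')\sum_x\chi(x)+\frac\Lambda\lambda\big(\omega'|U|+\hat\Delta_U\big).\tag{6.3}$$

For $t\in[0,1)$, put $\Pi_t=\Pi(s',i,t)$. Let $A_t$ be the regular minimizer for $T_{Q_N}(\Pi_t)$ from Lemma 2(b); it is a surface. Apply Lemma 8 to $A_t$ and to all translates $(\chi^y,\bar f^y)$ for which $U+y$ meets $Q_N$. There are $N^D(1+O(w/N))$ such $y$.

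The required events hold together with probability at least $1-2N^{-2d}$. So we can fix a configuration in which they all hold and
$$\int_0^1T_{Q_N}(\Pi_t)\,dt\le\gamma(s')N^D+1.$$

On the edges that touch $Q_N^\circ\times\mathbf Z$, the field $\sum_y\chi^y(v+e_j)\bar f^y_j(v)$ does not depend on $v$. It is therefore conservative, and
$$\sum_y\Phi_{\chi^y}(\bar f^y,A_t)=\sum_y\Phi_{\chi^y}(\bar f^y,\Pi_t).$$
By (5.2), the average over $t$ of each term on the right is the left side of (6.3).

On the other hand, $A_t$ agrees with $\Pi_t$ outside $Q_N^\circ\times\mathbf Z$. With $T'=T_{Q_N}(\Pi_t)+CbwN^{D-1}$, this gives
$$\sum_yH_{\chi^y}(A_t)\le T'\sum_x\chi(x),\qquad\sum_yH_{U+y}(A_t)\le T'|U|.$$
Now average the inequalities of Lemma 8 over $y$ and $t$. The boundary errors are $O(b|U|w/N)$, which is at most $\hat\Delta_U/\lambda$ because $w\le N^{1/3}$. This proves (6.3).

Put $\Psi(s')=\sum_{x\in Q}(\bar f_d(x)-s'\bar f_i(x))-\mu|Q|$. Sum (6.3) over $\alpha$, using $\sum_\alpha|U_\alpha|\le C|Q|$ and (6.1) with $\pi(S)=\sum_{x\in S}(\mu-\bar f_d(x))$. After enlarging $K'=\Lambda K$, we find
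$$\Psi(s')\le2\omega'|Q|+(-\Psi(0))_++K'\ell^{D-1}.$$
For $s'=0$ this gives $\Psi(0)\le K'\ell^{D-1}$. Since $\Psi$ is affine, the case $s'=2s$ gives
$$2\Psi(s)=\Psi(2s)+\Psi(0)\le2\omega(2|s|)|Q|+K'\ell^{D-1}+\Psi(0)_+.$$
Thus $\Psi(s)\le\omega(2|s|)|Q|+K'\ell^{D-1}$. By Lemma 3, this is (I3) averaged over $t\in[0,1)$. Passing to a single $t$ adds at most $Cb\ell^{D-1}$. $\Box$

The statement $\mathcal I(\lambda^2,\lambda)$ holds trivially on $\mathcal G_0$. We apply Lemma 9 at most $L/\log\lambda$ times, and note that $\lambda^2\Lambda^{L/\log\lambda}\le\exp(C\sqrt{L\log L})$. Hence
$$\mathcal I(K,N^{1/4})\text{ holds with }K=\exp(C\sqrt{L\log L}),\text{ on an event of probability at least }1-N^{-2d}.\tag{6.4}$$

## 7. Proof of Theorem 1.

We return to the original capacities. We write $\mu_N$ for $\mu$, and $\phi(S,m)$ for the maximum flow in the box with base $S$ and height $m$, so that $V=|S|$. Sides of $S$ are counted in vertices.

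The flow $\phi(S,m)$ decreases in $m$. It is superadditive in $S$, because a cutset restricts to a cutset over each part of the base. Also $\phi$ is at most the capacity of the lowest layer of vertical edges, so $\mathbf E\phi/V$ and $\nu$ lie in $[0,\mathbf E\tau(e)]$. We may therefore assume that $n$ is large.

First we bound $\mathbf E\phi$ in terms of $\mu_N$, for $3n\le N^{1/4}$. Suppose that all sides of $S$ lie in $[n,3n]$ and that $m\le N^2$. Tile $S$ by maximal dyadic cubes, so that $\sum\ell^{D-1}\le CLn^{D-1}$. Over each cube $Q$, take the vertices that can be reached from the bottom without using a minimal cutset. Extend this set to a surface that cuts no edge leaving $Q\times\mathbf Z$. Then (I1) and (6.4) give
$$\mathbf E\phi(S,m)\ge\mu_NV-\Lambda KV/n.\tag{7.1}$$

Next suppose only that $m$ and all sides of $S$ are at least $n$. Tile $S$ by maximal dyadic cubes of side at most $n/(4\Lambda_0)$. Over each cube, take the cheapest competitor for the flat half-space at height $\lfloor m/2\rfloor$ that stays within distance $\Lambda_0\ell$ of that height. By Lemma 2(b), its expected untruncated capacity is at most $\mathbf ET_Q+1$. These competitors fit together into a cutset. So (I3) gives
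$$\mathbf E\phi(S,m)\le\mu_NV+\Lambda KV/n.\tag{7.2}$$
If $n<4\Lambda_0$, this bound is trivial.

Apply (7.1) and (7.2) to a cube of side $\lfloor N^{1/4}/3\rfloor$, once with $N$ and once with $2N$. This gives $|\mu_N-\mu_{2N}|\le2N^{-1/5}$, and (1.2) shows that $\mu_N\to\nu$. Therefore $|\mu_N-\nu|\le CN^{-1/5}$.

From now on, let $N$ be the least power of two above $n^{5d}$. We may then replace $\mu_N$ by $\nu$ in (7.1) and (7.2), and
$$\Lambda K\le\exp(C\sqrt{\log n\log\log n}).$$
This proves the upper bound in (1.3).

It remains to extend the lower bound to all boxes. We may assume $\log m\le c_0V$ for a small constant $c_0$, since otherwise (1.3) is trivial. We use two known results.

- By Theorem 2 of Zhang (2018), there is $\beta=\beta(F,d)$ such that some minimal cutset has at most $\beta V$ edges, except with probability $Ce^{-cV}$.
- By Talagrand (1995), in the form (9.1) of Zhang (2018), the least capacity in a fixed family of sets of at most $\beta V$ edges deviates from its median by $u$ with probability at most $C\exp(-c\min\{u^2/V,u\})$.

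The lowest layer of vertical edges bounds both minima, and its capacity has second moment $O(V^2)$. The two results therefore give
$$\mathbf P[\,|\phi-\mathbf E\phi|\ge u\,]\le Ce^{-cu^2/V}\qquad(0\le u\le V).\tag{7.3}$$

We claim that
$$\mathbf E\phi(S,m)\ge\mathbf E\phi(S,V^2)-C\sqrt{V\log m}.\tag{7.4}$$
For $m\le V^2$ this follows from monotonicity, so let $m>V^2$. A cutset with at most $\beta V$ edges touches at most $2\beta V$ levels. Each untouched level lies entirely on one side of it. The cutset therefore separates two levels at distance at most $2\beta V+1\le V^2$. Its capacity is then at least the maximum flow in one of at most $m$ subboxes of height $V^2$. Now (7.3) and a union bound give (7.4).

If a side of $S$ exceeds $3n$, split it as evenly as possible. This gives bases $S_1,S_2$ with areas $V_1,V_2$. By superadditivity and (7.4),
$$\mathbf E\phi(S,V^2)\ge\mathbf E\phi(S_1,V_1^2)+\mathbf E\phi(S_2,V_2^2)-C\sqrt{V\log V}.$$
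Repeat until all sides lie in $[n,3n]$. The areas decrease geometrically and stay at least $n^D$. So the total loss is at most $CV\sqrt{\log n/n^D}\le CV\sqrt{\log n}/n$. Apply (7.1) to the final pieces, and then use (7.4) for $S$ once more. This proves (1.3).

For the almost sure statement, take $u=C\sqrt{V\log(mV)}$ in (7.3). The resulting probabilities are at most $C(mV)^{-2}$, which is summable over $(\mathbf k,m)$. Since $\sqrt{\log V/V}\le C\sqrt{\log n}/n$, the Borel–Cantelli lemma covers the boxes with $\log m\le c_0V$. For the remaining boxes, the lowest layer shows that almost surely $\phi\le2V\mathbf E\tau(e)$ for all but finitely many $\mathbf k$. This is enough, and Theorem 1 follows. $\Box$

## 8. Proof of Theorem 2.

We first show that $\nu<\mathbf E\tau(e)$. Over a fixed large cube $Q$, choose the cheaper of two surfaces: the flat one, and the one raised by a unit over $Q^\circ$. Since $F$ is not a point mass, the second is strictly cheaper with positive probability. These choices in the cubes of a tiling fit together into a cutset, whose mean capacity per unit area is less than $\mathbf E\tau(e)$. Put $\kappa=(\mathbf E\tau(e)-\nu)/3>0$.

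Let $M=\lfloor n^{1+\delta}\rfloor$, and let $W$ be a minimal cutset in a box of height $M$ whose base $S$ has side $M$. Divide $S$, up to a negligible remainder, into blocks of side $j=\lceil(C\log M)^{1/D}\rceil$. With probability tending to one, the following both hold, by (1.2) and the Chernoff bound:

- the capacity of $W$ is at most $(\nu+\kappa)M^D$;
- every layer of vertical edges over every block has capacity at least $(\nu+2\kappa)j^D$.

If $W$ has no horizontal edge inside the column over a block, it contains a whole layer over that block. Hence a positive fraction of the columns contain a horizontal edge of $W$. Each such edge has capacity at least $a$. The horizontal edges of $W$ thus have expected total capacity at least $cM^D/\log M$.

Now cut $S$ into cells $S'$ by a grid of spacing $n+1$, with a uniformly random offset independent of the capacities. Each horizontal edge joins two different cells with probability $1/(n+1)$. The other edges of $W$ contain a cutset over each cell. Averaging over the offset as well, we obtain
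$$\mathbf E\phi(S,M)\ge\mathbf E\sum_{S'}\phi(S',M)+\frac{cM^D}{n\log M}.\tag{8.1}$$

By Theorem 1, the left side is at most $\nu M^D+M^{D-1+o(1)}$. There are at most $C(M/n)^{D-1}$ incomplete cells. Each has mean flow at least $\nu|S'|-n^{D-1+o(1)}$, by Theorem 1, or trivially if one of its sides is at most $3$. There are at most $(M/n)^D$ complete cells, and each has mean flow $\mathbf E\phi(\mathbf k,M)$ with $\mathbf k=(n,\dots,n)$.

Since $M^{D-1+o(1)}=o(M^D/(n\log M))$, it follows from (8.1) that
$$\nu(n+1)^D-\mathbf E\phi(\mathbf k,M)\ge c\,n^{D-1}/\log n.$$
The flow decreases with the height, so the same bound holds for every $m\ge M$. Theorem 2 follows. $\Box$
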